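\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\uv}{\mathbf v}
\newcommand{\uw}{\mathbf w}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\allowdisplaybreaks

\begin{document}

\title[Branching random walks with arbitrary heavy-tailed steps]{Point process convergence for branching random walks with arbitrary heavy-tailed steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extremes of a supercritical branching random walk with i.i.d.\ steps, assuming only that the offspring mean is finite. We prove that the $n^{th}$ generation converges, after a deterministic monotone change of scale, to the Cox cluster process of Bhattacharya, Hazra and Roy if and only if the step has no positive exponential moment. No regularity of the right tail, no condition on the left tail and no Kesten--Stigum condition is needed. For all such steps, the process seen from its rightmost particle also converges, without any normalization, to an explicit finite cluster.
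\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\{Z_i\}_{i\ge0}$ be a Galton--Watson process with $Z_0=1$ and offspring mean $\mu=\EE Z_1\in(1,\infty)$. Nothing else is assumed about the offspring law. Write $\mathcal S$ for the survival event, $\sigma=\PP(\mathcal S)$ and $\PP^*=\PP(\,\cdot\mid\mathcal S)$. By the theorem of Seneta \cite{Sen} and Heyde \cite{Hey}, there are constants $c_n>0$ and a finite random variable $W$ such that
\begin{equation}\label{SH}
c_{n+1}/c_n\to\mu,\qquad Z_n/c_n\to W\ \text{ a.s.},\qquad \{W>0\}=\mathcal S\ \text{ a.s.}
\end{equation}
Under the Kesten--Stigum condition $\EE(Z_1\log^+Z_1)<\infty$ one may take $c_n=\mu^n$.

The edges of the family tree carry independent copies of a real random variable $X$, independent of the tree. The \emph{step} of a vertex $\uv$ is the variable on the edge joining it to its parent, and its position $S_\uv$ is the sum of the steps along the path from the root to $\uv$. We write $|\uv|$ for the generation of $\uv$ and $M_n=\max_{|\uv|=n}S_\uv$, with $\max\emptyset=-\infty$. We call $X$ \emph{heavy-tailed} if
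\begin{equation}\label{H}
\EE e^{\theta X}=\infty\qquad\text{for every }\theta>0.
\end{equation}

Brunet and Derrida \cite{BD} predicted that the extremes of a branching random walk form a decorated Poisson process. For light tails this was proved by Madaule \cite{Mad} in the boundary case; see \cite{BHM,CH} for results outside that case. For regularly varying steps, Durrett \cite{Dur} found the limit law of $M_n$. Bhattacharya, Hazra and Roy \cite{BHR} then showed, under tail balance and the Kesten--Stigum condition, that the rescaled generation converges to a Cox cluster process. Dependent steps and infinite offspring mean were considered in \cite{BHR2} and \cite{RHRS}.

The limit of \cite{BHR} has since appeared for other tails. Dyszewski and Gantert \cite{DG}, following \cite{Gan,DGH}, obtained it for smooth stretched exponential tails under moment assumptions. Bhattacharya, Dyszewski, Gantert and Palmowski \cite{BDGP} obtained it for two classes of tails whose logarithm is slowly varying, and introduced a nonlinear normalization for the heavier class. Both papers assume the Kesten--Stigum condition, and both rely on random walk estimates specific to the tail at hand.

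These results suggest the question: \emph{for exactly which steps does this limit arise?} We show that the answer is \eqref{H}. The class \eqref{H} contains all subexponential laws, including tails such as $e^{-x/\log x}$. It also contains very irregular laws, such as $\PP(X=2^{k^2})\propto\exp(-2^{k^2}/k)$, for which the principle of one big jump is not available. Our proof therefore uses no large deviation asymptotics. It works with the recursion for the law of $M_n$, and with modifications of the path of an extremal particle.

Section~\ref{sec:results} states the main theorem and its companions. Section~\ref{sec:outline} derives the main theorem from four lemmas. The lemmas and the remaining theorems are proved in Section~\ref{sec:proofs}.

\section{\bf The Results}\label{sec:results}

Point processes are given the vague topology, and $\Rightarrow$ denotes convergence in law. As in \cite{BHR}, let $T,T_1,T_2,\dots$ be i.i.d.\ with
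\begin{equation}\label{T}
\PP(T=y)=\frac1r\sum_{i\ge0}\mu^{-i}\PP(Z_i=y),\quad y\ge1,\qquad r=\sum_{i\ge0}\mu^{-i}\PP(Z_i>0).
\end{equation}
Let $\{\Gamma_l\}$ be the points of a unit rate Poisson process on $(0,\infty)$, with $\{T_l\}$, $\{\Gamma_l\}$ and $W$ independent. Our limit is the Cox cluster process
\[
N_*=\sum_{l\ge1}T_l\,\delta_{\Gamma_l/W}\quad\text{on }[0,\infty),
\]
taken to be zero when $W=0$.

The function $\psi(t)=1-\EE e^{-tW}$ is a strictly concave increasing bijection from $[0,\infty]$ onto $[0,\sigma]$, where $\psi(\infty)=\sigma$. Put
\begin{equation}\label{hn}
u_n(x)=\PP(M_n>x),\qquad h_n(x)=\psi^{-1}\big(u_n(x)\wedge\sigma\big),\qquad N_n=\sum_{|\uv|=n}\delta_{h_n(S_\uv)}.
\end{equation}
The map $h_n$ is nonincreasing, so the rightmost particles give the smallest atoms of $N_n$. Atoms at $\infty$ are discarded.

\begin{thm}\label{main}
Let $1<\mu<\infty$ and let $X$ be any real random variable. The following are equivalent.
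\begin{itemize}
\item[(i)] $X$ is heavy-tailed.
\item[(ii)] $\sup_{x\in\R}\PP^*(x<M_n\le x+1)\to0$.
\item[(iii)] There are deterministic nonincreasing maps $\tilde h_n:\R\to[0,\infty]$ such that, under $\PP^*$, $\sum_{|\uv|=n}\delta_{\tilde h_n(S_\uv)}\Rightarrow N_*$ on $[0,\infty)$.
\end{itemize}
When they hold, one may take $\tilde h_n=h_n$, and $(N_n,W)\Rightarrow(N_*,W)$ under $\PP^*$.
\end{thm}

\subsection{Scale-decorated Poisson point processes}
In the coordinate $1/h_n$ the limit is $\sum_lT_l\delta_{W/\Gamma_l}$. In the terminology of \cite{BHR}, this is a randomly scaled scale-decorated Poisson process with intensity $x^{-2}dx$, decoration $T\delta_1$ and scale $W$. In the coordinate $-\log h_n$ it is a decorated Poisson process with intensity $e^{-x}dx$, shifted by $\log W$. In this sense the prediction of \cite{BD} holds for every heavy-tailed step.

Part (a) of the next theorem says that an affine normalization which works for the maximum works for the whole point process. Part (b) is the two-sided theorem of \cite{BHR} with the Kesten--Stigum condition removed.

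\begin{thm}\label{affine}
\textup{(a)} Assume \eqref{H}. Suppose that $b_n>0$ and that $(M_n-a_n)/b_n$ converges under $\PP^*$ to a law with continuous distribution function $G$. Put $\lambda=\psi^{-1}(\sigma(1-G))$. Then, under $\PP^*$,
\[
\sum_{|\uv|=n}\delta_{(S_\uv-a_n)/b_n}\Rightarrow\sum_lT_l\delta_{y_l}\quad\text{on }\{G>0\}\cup\{\infty\},
\]
where, given $W$, $\{y_l\}$ is a Poisson process independent of $\{T_l\}$ with mean $W\lambda(x)$ on $(x,\infty]$.

\textup{(b)} Suppose that $\PP(|X|>x)$ is regularly varying with index $-\alpha<0$ and that $\PP(X>x)/\PP(|X|>x)\to p\in[0,1]$. Choose $b_n$ with $c_n\PP(|X|>b_n)\to1$. Then, under $\PP^*$,
\[
\sum_{|\uv|=n}\delta_{S_\uv/b_n}\Rightarrow\sum_lT_l\delta_{(rW)^{1/\alpha}j_l}\quad\text{on }[-\infty,\infty]\setminus\{0\},
\]
where $\{j_l\}$ is a Poisson process, independent of $W$ and $\{T_l\}$, with intensity $\nu_\alpha(dx)=\alpha|x|^{-\alpha-1}(p\1_{x>0}+(1-p)\1_{x<0})\,dx$.
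\end{thm}

\subsection{Order and gap statistics}
A cluster is a single point on the scale $h_n$, but its internal structure can be described on the original scale. The \emph{shape} of a nonempty finite set $\cE$ of particles is the point measure
\[
[\cE]=\sum_{\uv\in\cE}\delta_{S_\uv-\max_{\uw\in\cE}S_\uw}.
\]
Let $\mathcal D_i$ be the shape of generation $i$, and define a law on shapes by
\begin{equation}\label{D}
\mathsf D=\frac1r\sum_{i\ge0}\mu^{-i}\,\PP(Z_i>0,\ \mathcal D_i\in\cdot\,).
\end{equation}
Under $\mathsf D$ the total mass has the law of $T$. Decorations given by the branching random walk at a random generation also occur in \cite{CH}.

\begin{thm}\label{tip}
Assume \eqref{H}.
\begin{itemize}
\item[(a)] For every $c>0$, the $\PP^*$-law of $\sum_{|\uv|=n}\delta_{S_\uv-M_n}$ restricted to $[-c,0]$ converges in total variation to the law of the restriction to $[-c,0]$ of a shape sampled from $\mathsf D$.
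\item[(b)] For every $t>0$, the $\PP^*$-probability that two particles of generation $n$ with $h_n$-values at most $t$ have their last common ancestor in a generation between $k$ and $n-k$ tends to $0$ as $n\to\infty$ and then $k\to\infty$.
\end{itemize}
\end{thm}

In particular, the unnormalized gap between the two rightmost particles converges in law on $[0,\infty]$, and its limit is infinite with probability $\PP(T=1)$.

\begin{remark}
For a general step, $h_n$ is defined only through the law of $M_n$. Explicit normalizations, such as those of \cite{DG,BDGP}, are additional information that Theorem~\ref{main} does not supply. We do not treat dependent steps or $\mu=\infty$.
\end{remark}

\section{\bf Outline of Proof of Theorem \ref{main}}\label{sec:outline}

For $0<v\le1$ put
\[
g(v)=1-\EE(1-v)^{Z_1},\qquad \kappa(v)=\frac{g(v)}v=\sum_{m\ge0}\PP(Z_1>m)(1-v)^m,
\]
and $\phi=\mu-\kappa$, $d(v)=v\phi'(v)$. We set $g(0)=0$ and $\kappa(0)=\mu$. The function $g$ is strictly increasing, strictly concave and $C^1$ on $[0,1]$. The function $\phi$ is concave and strictly increasing, with $\phi(0+)=0$. Moreover $g(1)\le\kappa\le\mu$, $0\le d\le\phi$ and $g'=\kappa-d$. If each child of the root is marked independently with probability $v$, the probabilities of at least one, exactly one and at least two marks are $g(v)$, $vg'(v)$ and $vd(v)$. We write $g^k$ for the $k^{th}$ iterate of $g$.

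We shall use
\begin{equation}\label{psi}
\psi(\mu t)=g(\psi(t)),\qquad c_k\,\psi(\mu^{-k}t)\to t\quad(k\to\infty).
\end{equation}
The first relation follows from \eqref{SH} by decomposing at the root. It gives $1-\psi(t)=\EE(1-\psi(\mu^{-k}t))^{Z_k}$. By \eqref{SH}, any limit point $t'\in[0,\infty]$ of $c_k\psi(\mu^{-k}t)$ therefore satisfies $\psi(t')=\psi(t)$, which proves the second.

Let $\mathscr C$ be the set of nonincreasing right-continuous functions $f:\R\to[0,1]$ vanishing at $+\infty$. Define
\[
F*f(x)=\EE f(x-X),\qquad \cT f=g\circ(F*f).
\]
If each particle $\uv$ of generation $n$ is marked independently with probability $f(x-S_\uv)$, then $\cT^nf(x)$ is the probability of at least one mark. In particular $u_n=\cT^nu_0$, where $u_0=\1_{(-\infty,0)}$. This is the recursion used by Bramson and Zeitouni \cite{BZ} to prove tightness for light tails.

The four lemmas below assume \eqref{H}, and they hold equally along subsequences.

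\subsection{Bounded shifts are invisible}

\begin{lemma}\label{L1}
For every $c\in\R$ and $k\ge0$,
\[
\lim_{n\to\infty}\ \sup_{f\in\mathscr C}\ \sup_{x\in\R}\ \big|\cT^{n+k}f(x+c)-g^k(\cT^nf(x))\big|=0.
\]
\end{lemma}

This is the only place where the full strength of \eqref{H} is used. Together with \eqref{psi} it gives
\begin{equation}\label{back}
u_n(x_n)\to\psi(t)\quad\Longrightarrow\quad u_{n-k}(x_n+c)\to\psi(\mu^{-k}t).
\end{equation}

\subsection{Rare marks act linearly}

The next lemma is the core of the proof. When all marking probabilities are small, multiplying them by $\mu$ is as effective as adding a generation. This would fail if the marks tended to occur in groups.

\begin{lemma}\label{L2}
Let $f_n\in\mathscr C$ be strictly positive with $\sup f_n\to0$. If $\cT^nf_n(x_n)\to s\in(0,\sigma)$, then $\liminf_n\cT^n(\mu f_n)(x_n)\ge g(s)$.
\end{lemma}

\subsection{One small family}

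Let $\cE_n(x)=\{\uv:|\uv|=n,\ S_\uv>x\}$. Call a sequence of events \emph{$s$-negligible} if the upper limit of their probabilities is at most $Cs\phi(s)$. Here and below $C$ depends only on $\mu$. Note that $s\phi(s)$ is increasing, and is $o(s)$ as $s\to0$.

\begin{lemma}\label{L3}
For each $s\in(0,\sigma)$ there is $A\ge1$ with the following property. If $u_n(x_n)\to s$, then outside $s$-negligible events either $|\cE_n(x_n)|\le1$, or the last common ancestor of $\cE_n(x_n)$ has at most $A$ descendants up to generation $n$ and all their steps lie in $[-A,A]$.
\end{lemma}

On this event $\cE_n(x_n)$ has at most $A$ elements, whose positions differ by at most $A^2$. Apply this at the level $x_n-c$ and use Lemma~\ref{L1}. It follows that, for every fixed $c>0$,
\begin{equation}\label{stable}
\cE_n(x_n-c)=\cE_n(x_n+c)\quad\text{outside $s$-negligible events.}
\end{equation}

\subsection{The shape of the family}

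Let $\|\cdot\|$ denote the total variation norm.

\begin{lemma}\label{L4}
If $u_n(x_n)\to s\in(0,\sigma)$, then
\[
\limsup_n\big\|\PP\big(\cE_n(x_n)\ne\emptyset,\ [\cE_n(x_n)]\in\cdot\,\big)-s\mathsf D\big\|\le Cs\phi(s).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
Since $\PP(Z_n>0,\mathcal S^c)\to0$, statements (ii) and (iii) are equivalent to their versions under $\PP$.

\smallskip
\emph{(i) implies (iii) and the last assertion.}
For $0<t<\infty$ write $\{h_n\le t\}=[x_n(t),\infty)$. By Lemma~\ref{L1}, $u_n(x_n(t))\to\psi(t)$. Fix $0=t_0<t_1<\dots<t_m$, put $x_n(0)=\infty$, and call $(x_n(t_j),x_n(t_{j-1})]$ the $j^{th}$ \emph{cell}.

Fix $k$, put $s_j=\psi(\mu^{-k}t_j)$, and condition on the $\sigma$-field $\mathcal F_k$ of the first $k$ generations. The \emph{family} of a vertex $\uw$ of generation $k$ is the set of its descendants in $\cE_n(x_n(t_m))$. The families are conditionally independent, and by \eqref{back},
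\[
u_{n-k}\big(x_n(t_j)-S_\uw\big)\to s_j.
\]
By Lemmas~\ref{L1} and \ref{L3}, outside $s_m$-negligible events the family of $\uw$ is empty or lies in a single cell.

Label a nonempty family by the cell of its top particle and by its shape. Apply Lemma~\ref{L4} at the levels $x_n(t_j)-S_\uw$ and take differences in $j$. The sub-probability law of the label is then within $C_ms_m\phi(s_m)+o(1)$ of $\sum_j(s_j-s_{j-1})\,\delta_j\otimes\mathsf D$, where $C_m$ depends only on $m$ and $\mu$.

Let $\Xi_{n,k}$ be the point process of all the labels. By the usual Poisson approximation of independent indicators, its conditional law is within
\[
Z_k\big(C_ms_m\phi(s_m)+2s_m^2\big)+o(1)
\]
of that of a Poisson process with intensity $Z_k\sum_j(s_j-s_{j-1})\,\delta_j\otimes\mathsf D$. By \eqref{SH} and \eqref{psi}, $Z_ks_j\to Wt_j$ a.s.\ as $k\to\infty$, so the error bound tends to $0$.

Let $\Xi$ be, conditionally on the branching random walk, a Poisson process with intensity $W\sum_j(t_j-t_{j-1})\,\delta_j\otimes\mathsf D$. Approximating a bounded variable $Y$ by $\EE[Y\mid\mathcal F_k]$, we obtain
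\begin{equation}\label{Xi}
\lim_{k\to\infty}\limsup_{n\to\infty}\ \sup_{|\Phi|\le1}\big|\EE[Y\Phi(\Xi_{n,k})]-\EE[Y\Phi(\Xi)]\big|=0
\end{equation}
for every bounded function $Y$ of the branching random walk. In the same iterated limit, the probability that some family meets two cells tends to $0$.

The mass of a shape has the law of $T$ under $\mathsf D$. Hence $(|\cE_n(x_n(t_j))|)_{j\le m}$ converges in law to $(N_*[0,t_j])_{j\le m}$, jointly with $W$. For $\epsilon>0$ and large $n$,
\[
|\cE_n(x_n(t))|\le N_n[0,t]\le|\cE_n(x_n(t+\epsilon))|.
\]
So the same holds for $(N_n[0,t_j])_{j\le m}$, which proves $(N_n,W)\Rightarrow(N_*,W)$.

\smallskip
\emph{(iii) implies (ii).}
For $0<a\le1$ let
\[
u_n^a(x)=\cT^n(au_0)(x)=1-\EE(1-a)^{|\cE_n(x)|},\qquad \ell(a)=1-\EE(1-a)^T.
\]
Then $1-\EE(1-a)^{N_*[0,t]}=\psi(\ell(a)t)$. We claim that
\begin{equation}\label{thin}
\sup_x\big|u_n^a(x)-\psi(\ell(a)h_n(x))\big|\to0.
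\end{equation}
Suppose that $h_n(x_n)\to t\in[0,\infty]$ along a subsequence, so that $u_n(x_n)\to\psi(t)$. By (iii), the half-line $\{\tilde h_n\le t'\}$ is occupied with probability tending to $\psi(t')$. It is therefore eventually contained in $(x_n,\infty)$ if $t'<t$, and eventually contains $(x_n,\infty)$ if $t'>t$. Using (iii) again, together with $u^a_n\le\PP(Z_n>0)\to\sigma$, we get $u_n^a(x_n)\to\psi(\ell(a)t)$. This proves \eqref{thin}.

Now take any sequence $x_n$. Pass to a subsequence along which $h_{n+1}(x_n)\to\mu t$ and $h_n(x_n-X)\Rightarrow\eta$ in $[0,\infty]$. From $u^a_{n+1}=g(F*u_n^a)$, \eqref{thin} and \eqref{psi},
\[
\EE\psi(\lambda\eta)=\psi(\lambda t)\qquad\text{for all }0<\lambda\le1.
\]
If $t=\infty$, this forces $\eta=\infty$. Otherwise take $\lambda=\mu^{-k}$ and multiply by $c_k$; Fatou's lemma and \eqref{psi} give $\EE\eta\le t$. Then $\psi(t)=\EE\psi(\eta)\le\psi(\EE\eta)\le\psi(t)$, and strict concavity gives $\eta=t$. In both cases $h_n(x_n-X)\to t$ in probability.

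The step $X$ is not constant, since by (iii) $\PP^*(\tilde h_n(M_n)\le1)$ has a limit in $(0,1)$. Choose $z<z'$ with $\PP(X\le z)>0$ and $\PP(X\ge z')>0$. By monotonicity, $h_n(x_n-z)$ and $h_n(x_n-z')$ both tend to $t$. As $x_n$ was arbitrary, $\sup_x|u_n(x-z)-u_n(x-z')|\to0$, which gives (ii).

\smallskip
\emph{(ii) implies (i).}
Fix $c>0$ and $s\in(0,\sigma)$, so that $g(s)>s$. By (ii), $\sup_x|u_{n+1}(x+c)-g(u_n(x))|\to0$. For large $n$, therefore, $u_n(x)\ge s$ implies $u_{n+1}(x+c)\ge s$. Hence there is $x_0$ with $u_n(x_0+cn)\ge s$ for all large $n$. Since $u_n(x)\le e^{-\theta x}(\mu\EE e^{\theta X})^n$, we get $\mu\EE e^{\theta X}\ge e^{\theta c}$. As $c$ is arbitrary, \eqref{H} follows.\qed

\section{\bf Rest of the Proofs}\label{sec:proofs}

In this section $X_1,X_2,\dots$ are independent copies of $X$, $S_i=X_1+\dots+X_i$, $\cH_i=\sigma(X_1,\dots,X_i)$ and $\bar F(x)=\PP(X>x)$.

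\subsection{Proof of Lemma \ref{L1}}
It is enough to find, for each $\epsilon\in(0,1)$, an integer $L$ such that
\begin{equation}\label{flat}
\cT^Lf(x-1)-\cT^Lf(x)<\epsilon\qquad\text{for all }f\in\mathscr C,\ x\in\R.
\end{equation}
Indeed, applying \eqref{flat} to $\cT^{n-L}f$ gives the case $k=0$. By dominated convergence, $F*\cT^nf-\cT^nf\to0$ uniformly in $f$ and $x$, and the general case follows because $g$ is Lipschitz.

Suppose that \eqref{flat} fails for some $f$, $x$ and some $L$ with $2^{-L}\le\epsilon/4$. The constants below do not depend on $f$, $x$ or $L$. We show that the path of the maximal particle then contains too many large steps, and rule this out by a path modification, in the spirit of Kesten's pattern theorem \cite{Kes}.

\smallskip
\emph{A path representation.}
Define measures on $\R$ by $\nu_j(y,\infty)=\cT^jf(y)$ and $\bar\nu_j(y,\infty)=F*\cT^{j-1}f(y)$. Thus $\bar\nu_j$ is the convolution of $\nu_{j-1}$ with the law of $X$. The chain rule gives $\nu_j(dy)=w_j(y)\bar\nu_j(dy)$, where
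\[
w_j(y)=\int_0^1g'\big(\bar\nu_j(y,\infty)+a\,\bar\nu_j\{y\}\big)\,da
\]
is nondecreasing with values in $[0,\mu]$. For $I\subset\R$ put
\[
\Theta_I=\int\1\{y+S_L\in I\}\prod_{j=1}^Lw_j(y+S_j)\,\nu_0(dy),\qquad\Theta=\Theta_\R.
\]
Then $\EE\Theta_I=\nu_L(I)\le1$ and $\Theta\le\mu^L$, and $\Theta$ is a nondecreasing function of $(S_1,\dots,S_L)$. If $2\mu\bar F(B)^\delta\le1/2$, a union bound gives
\begin{equation}\label{few}
\EE\big[\Theta;\ \#\{j\le L:X_j>B\}\ge\delta L\big]\le\mu^L2^L\bar F(B)^{\delta L}\le2^{-L}.
\end{equation}

\emph{Too many large steps.}
Since $\nu_L(x-1,x]\ge\epsilon$, there is $x^*\in(x-1,x]$ such that both $I=(x-1,x^*]$ and $[x^*,x]$ have $\nu_L$-mass at least $\epsilon/2$. Then $\bar\nu_L[x^*,x]\ge\epsilon/(2\mu)$. Let $2\mu\theta>0$ be the minimum of $g'(v)-g'(v')$ over $v,v'\in[0,1]$ with $v'-v\ge\epsilon/(4\mu)$. For $y\in I$ and $y'>y+1$, the formula for $w_L$ gives
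\[
w_L(y')\ge g'\big(\bar\nu_L(x,\infty)\big)\ge w_L(x^*)+\mu\theta\ge(1+\theta)w_L(y).
\]

Choose $A$ so that \eqref{few} holds with $B=A$ and $\delta=1/2$. Put $p=\bar F(A+1)>0$ and $\chi_j=\1\{X_j>A+1\}-p$. Let $\Theta^{(j)}$ be $\Theta$ with $X_j$ replaced by an independent copy $X_j'$. Then
\[
\EE[\Theta\chi_j]=\EE\big[\Theta^{(j)}-\Theta;\ X_j\le A+1<X_j'\big]\ge p\theta\,\EE[\Theta_I;X_j\le A].
\]
Summing over $j$ and using \eqref{few}, we get $\EE[\Theta\sum_j\chi_j]\ge4\eta L$ with $\eta=p\theta\epsilon/32$. Since $\chi_j\le1$ and $\EE\Theta\le1$,
\begin{equation}\label{tilt}
\EE\Big[\Theta;\ \sum_{j\le L}\chi_j\ge3\eta L\Big]\ge\eta.
\end{equation}

\emph{Replacing them by one long jump.}
Choose $\delta\in(0,\eta)$ so small that, for all $L$, at most $e^{\eta^2L}$ subsets of $\{1,\dots,L\}$ have fewer than $\delta L$ elements. Then choose $B>0$ so that \eqref{few} holds and $\PP(|X|\le B)\ge e^{-\eta^2}$.

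Fix a set $J$ with $|J|<\delta L$. Let $\Theta^*$ be $\Theta$ with $X_j$ replaced by $B$ for all $j\notin J$, and let $\omega=\EE[\Theta^*;\ X_j>B\text{ for all }j\in J]$. By monotonicity and Hoeffding's inequality,
\[
\EE\Big[\Theta;\ \{j:X_j>B\}=J,\ \sum_j\chi_j\ge3\eta L\Big]\le\omega\,\PP\Big(\sum_{j\notin J}\chi_j\ge2\eta L\Big)\le\omega e^{-8\eta^2L}.
\]
On the other hand, suppose that the first step outside $J$ exceeds $2BL$ and the other steps outside $J$ lie in $[-B,B]$. Every partial sum is then at least as large as in $\Theta^*$, so $\Theta\ge\Theta^*$. Hence
\[
1\ge\EE\Theta\ge\omega\,\bar F(2BL)\,e^{-\eta^2L}.
\]
Summing over $J$ and using \eqref{few} and \eqref{tilt}, we find
\[
\eta\le2^{-L}+e^{-6\eta^2L}/\bar F(2BL).
\]
By \eqref{H}, $\bar F(2BL)\ge e^{-\eta^2L}$ for infinitely many $L$. For a large such $L$ the last display is false, so \eqref{flat} holds.\qed

\subsection{Proof of Lemma \ref{L2}}
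Write $f=f_n$ and $x=x_n$, and take $n$ large. For $0\le i\le n$ put
\[
U_i=\cT^{n-i}f(x-S_i),\qquad V_i=g^{-1}(U_i)>0,\qquad \phi_i=\phi(V_i).
\]
Since $V_i=\EE[U_{i+1}\mid\cH_i]$ for $i<n$, the process
\begin{equation}\label{Lam}
\Lambda_i=\prod_{l<i}\frac{U_{l+1}}{V_l}=\frac{V_i}{V_0}\prod_{l=1}^i\kappa(V_l)
\end{equation}
is a martingale with mean one. Let $\QQ=\Lambda_n\PP$, and write $\QQ_i$ for conditional expectation under $\QQ$ given $\cH_i$. This is a spinal change of measure: $\QQ$ describes the ancestral line of a marked particle. Note that
\begin{equation}\label{dens}
\Lambda_m/\Lambda_i\le\mu^{m-i}\,V_m/V_i,\qquad i<m.
\end{equation}

We shall show that the last step is rarely large under $\QQ$. The steps would be exchangeable if $\phi_i$ were constant, so we must control the variation
\[
\Sigma_i=\sum_{l=i+1}^n|\phi_l-\phi_{l-1}|.
\]

We need some elementary inequalities. Convexity of $v\phi(v)=\mu v-g(v)$ gives
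\begin{equation}\label{I1}
\phi(w)-\phi(v)\ge d(v)\,(1-v/w),\qquad v,w\in(0,1].
\end{equation}
Put $H(v,w)=w(\phi(v)-\phi(w))$. The function $\phi$ is concave, and $H(v,\cdot)$ is concave and vanishes at $v$. Hence
\begin{equation}\label{I2}
w\,d(v)\le2H(v,w),\qquad 0\le H(v,w')\le2H(v,w),\qquad 0<w'\le w\le v/2.
\end{equation}

\emph{Step 1: $\Sigma_0$ is tight under $\QQ$.}
Fix $j\ge1$ and choose $B$ with $\mu^j\PP(S_j>B)\le1/2$. For $i\le n-j$ put
\[
\tilde U_i=\cT^{n-j-i}f(x-B-S_i),\qquad\tilde V_i=g^{-1}(\tilde U_i),\qquad R_i=\tilde U_i/U_i,
\]
and $H_i=H(V_i,\tilde V_i)$. For $i<n-j$,
\[
\QQ_i[R_{i+1}]=\tilde V_i/V_i=R_i-H_i/U_i.
\]
Let $\zeta$ be the minimum of $n-j$ and the first $i$ with $R_i>1/2$. On $\{i<\zeta\}$ we have $\tilde V_i<V_i$, so $H_i\ge0$ and $\tilde V_i\le V_i/2$. Optional stopping gives
\begin{equation}\label{os}
\QQ(\zeta<n-j)\le2R_0,\qquad\QQ\Big[\sum_{i<\zeta}H_i/V_i\Big]\le\mu R_0.
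\end{equation}

On the event $E_i=\{S_{i+j}-S_i\le B\}$ we have $V_{i+j}\le\tilde V_i$. Therefore, on $\{i<\zeta\}$, the bounds \eqref{dens}--\eqref{I2} give
\begin{align*}
d(V_i)\,\QQ_i(E_i)&\le\mu^jd(V_i)\tilde V_i/V_i\le2\mu^jH_i/V_i,\\
\QQ_i[\phi_i-\phi_{i+j};E_i]&\le\mu^j\sup_{w\le\tilde V_i}H(V_i,w)/V_i\le2\mu^jH_i/V_i,\\
\QQ_i[\phi_{i+j}-\phi_i;E_i^c]&\ge d(V_i)\big(\QQ_i(E_i^c)-\mu^j\PP(S_j>B)\big)\ge d(V_i)\big(\tfrac12-\QQ_i(E_i)\big).
\end{align*}
Together these yield
\[
d(V_i)\le2\,\QQ_i[\phi_{i+j}-\phi_i]+8\mu^jH_i/V_i.
\]
Sum over $i<\zeta$. Since $0\le\phi\le\mu$, telescoping and \eqref{os} give
\[
\QQ\Big[\sum_{i<\zeta}d(V_i)\Big]\le2j\mu+8\mu^{j+1}R_0.
\]

By \eqref{I1} and \eqref{dens},
\[
\QQ_i[(\phi_i-\phi_{i+1})^+]\le d(V_i)\,\QQ_i[V_i/V_{i+1}]\le\mu\, d(V_i).
\]
On $\{\zeta=n-j\}$ we have $\Sigma_0\le(j+1)\mu+2\sum_{i<\zeta}(\phi_i-\phi_{i+1})^+$. Thus $\QQ[\Sigma_0;\zeta=n-j]$ is bounded in $n$. By Lemma~\ref{L1}, $R_0\to g^{-j}(s)/s$, which is arbitrarily small for large $j$ because $s<\sigma$. Tightness now follows from \eqref{os}.

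\smallskip
\emph{Step 2: little variation while large steps are frequent.}
Fix $\delta\in(0,1)$ and put $\rho=e^{-\delta/10}$. Choose $A$ so that $p=\bar F(A)$ satisfies
\[
2\mu p^{\delta/2}\le\rho,\qquad\mu p\le\delta g^{-1}(s).
\]
Let $\xi_i=\1\{X_i>A\}$, $\cG_i=\sigma(S_i,\dots,S_n)$ and $\beta_i=\QQ[\xi_i\mid\cG_i]$. Let $\tau$ be the largest $i\in\{2,\dots,n\}$ with $\beta_i<\delta$, or $\tau=1$ if there is none. Then $\{\tau<i\}$ and $\{\tau=i\}$ belong to $\cG_i$, so
\begin{equation}\label{xitau}
\QQ[\xi_\tau]\le\delta+\QQ[\xi_1]\le\delta+\mu p/V_0\le2\delta+o(1).
\end{equation}
We claim that $\Sigma_\tau\to0$ in $\QQ$-probability.

For $1\le i<m\le n$ let $D_{i,m}=\{\xi_{i+1}+\dots+\xi_m\ge\delta(m-i)/2\}$. On $\{\tau<l\}$, with $l\ge2$, we have $\QQ[e^{-\xi_l}\mid\cG_l]\le e^{-3\delta/5}$. Conditioning successively on $\cG_{i+1},\dots,\cG_m$ and applying Markov's inequality gives
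\begin{equation}\label{leaf}
\QQ(\tau\le i,\ D_{i,m}^c\mid\cG_m)\le\rho^{m-i}.
\end{equation}
In the other direction, \eqref{dens} gives
\begin{equation}\label{root}
\QQ_i[V_i/V_m;\ D_{i,m}]\le\mu^{m-i}\,\PP(D_{i,m})\le(2\mu p^{\delta/2})^{m-i}\le\rho^{m-i}.
\end{equation}

First consider $\phi^*=\max_{\tau\le i\le n}\phi_i$. Fix $v\in(0,1)$ and an integer $\ell\ge1$. As $U_i\le\mu^{n-i}\sup f_n$, we have $V_i<v$ for all $i>n-\ell$ once $n$ is large. For $1\le i\le n-\ell$, \eqref{leaf} and \eqref{root} with $m=n$ give
\[
\QQ(\tau\le i,\ V_i\ge v)\le(1+1/v)\rho^{n-i}.
\]
Summing over $i$ and letting $\ell\to\infty$, we see that $\phi^*\to0$ in $\QQ$-probability.

Next we count upcrossings. For $y\ge0$ let $I_i(y)=\1\{\phi_{i-1}\le y<\phi_i\}$. Among the indices $i\in(\tau,n]$ with $I_i(y)=1$, all but the last $\ell+1$ are followed by another such index $m+1$ with $m\ge i+\ell$. For such a pair $\phi_m\le y<\phi_i$, so $V_m<V_i$. Splitting according to whether $D_{i,m}$ occurs,
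\begin{align*}
\sum_{i>\tau}I_i(y)\le(\ell+1)\1\{y<\phi^*\}+\sum_{\substack{1\le i,\ m<n\\ m\ge i+\ell}}\Big(&I_i(y)\1\{D_{i,m},\,V_m\le V_i\}\\[-2ex]
&+I_{m+1}(y)\1\{\tau\le i,\,D_{i,m}^c\}\Big).
\end{align*}
We have $\int I_i(y)\,dy=(\phi_i-\phi_{i-1})^+$ and $\Sigma_\tau\le\phi^*+2\sum_{i>\tau}(\phi_i-\phi_{i-1})^+$. Integrating in $y$ therefore gives
\[
\Sigma_\tau\le(2\ell+3)\phi^*+2(P'+P''),
\]
where, with the same range of summation,
\begin{align*}
P'&=\sum_{i,m}(\phi_i-\phi_{i-1})^+\1\{D_{i,m},\,V_m\le V_i\},\\
P''&=\sum_{i,m}(\phi_{m+1}-\phi_m)^+\1\{\tau\le i,\,D_{i,m}^c\}.
\end{align*}

On $\{\Sigma_0\le M\}$ we may insert the $\cH_i$-measurable factor $\1\{\Sigma_0-\Sigma_i\le M\}$ in $P'$, and the $\cG_m$-measurable factor $\1\{\Sigma_m\le M\}$ in $P''$. Then \eqref{root} and \eqref{leaf} give
\[
\QQ[P'+P'';\ \Sigma_0\le M]\le\frac{2M\rho^\ell}{1-\rho}.
\]
Let $n\to\infty$, then $\ell\to\infty$, then $M\to\infty$. By Step 1, the claim follows.

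\smallskip
\emph{Step 3: the last step is rarely large.}
Let $2\le i\le n$ and $E\in\cG_i$. Exchanging $X_{i-1}$ and $X_i$ preserves $\PP$ and changes only $S_{i-1}$ among the partial sums. By \eqref{Lam} it preserves $\Lambda'=\Lambda_n/\kappa(V_{i-1})$, and it also preserves $E$ and $V_i$. Hence $\EE[\Lambda'\kappa(V_i)(\xi_i-\xi_{i-1});E]=0$, and
\begin{equation}\label{swap}
\begin{aligned}
\QQ[\xi_i-\xi_{i-1};E]&=\EE\big[\Lambda'\big(\kappa(V_{i-1})-\kappa(V_i)\big)(\xi_i-\xi_{i-1});E\big]\\
&\le g(1)^{-1}\,\QQ\big[|\phi_i-\phi_{i-1}|;E\big].
\end{aligned}
\end{equation}

Let $\tau'$ be the largest $i$ such that $i\le\tau$ or $\Sigma_i>1$. Then $\{\tau'<i\}\in\cG_i$ and $\Sigma_{\tau'}\le\Sigma_\tau\wedge(1+\mu)$. Also $\tau'=\tau$ unless $\Sigma_\tau>1$. Write $\xi_n=\xi_{\tau'}+\sum_{i>\tau'}(\xi_i-\xi_{i-1})$ and apply \eqref{swap} with $E=\{\tau'<i\}$. By \eqref{xitau} and Step 2,
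\[
\QQ[\xi_n]\le\QQ[\xi_\tau]+\QQ(\Sigma_\tau>1)+g(1)^{-1}\QQ[\Sigma_\tau\wedge(1+\mu)]\le2\delta+o(1).
\]

\emph{Step 4: conclusion.}
Let $f'(y)=g\big(\EE[f(y-X);X\le A]\big)$. Then $f'\le\cT f$ and $f'\le\mu f(\cdot-A)$. For $i<n$ put $V_i'=g^{-1}(\cT^{n-1-i}f'(x-S_i))$, so that $V_i'\le V_i$. Iterating $g(v)=\kappa(v)v$ and using that $\kappa$ is decreasing,
\begin{align*}
\cT^{n-1}(\mu f)(x-A)\ge\cT^{n-1}f'(x)&=\EE\Big[U_n(1-\xi_n)\prod_{i<n}\kappa(V_i')\Big]\\
&\ge\EE\Big[U_n(1-\xi_n)\prod_{i<n}\kappa(V_i)\Big]=U_0\,\QQ[1-\xi_n].
\end{align*}
By Step 3 and Lemma~\ref{L1}, $\liminf_n\cT^n(\mu f_n)(x_n)\ge g((1-2\delta)s)$ for $\delta<1/2$. Let $\delta\to0$.\qed

\subsection{Proof of Lemma \ref{L3}}
Choose $K\ge1$ with $g^{-K}(s)\le s\phi(s)$. Let $Y_n'$ be the number of vertices of generation $n-K$ with a descendant in $\cE_n(x_n)$. Given the first $n-K$ generations, each vertex $\uv$ is counted independently, with probability $u_K(x_n-S_\uv)$.

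By \eqref{back}, we can choose $z_n\to\infty$ so slowly that $u_{n-K}(x_n-z_n)\to g^{-K}(s)$. Put $f_n(y)=u_K(y\vee z_n)$. These functions are strictly positive, and $\sup f_n\to0$. Mark each $\uv$ of generation $n-K$ with probability $p_\uv=f_n(x_n-S_\uv)$, and let $Y_n$ be the number of marks. We can couple so that $Y_n\le Y_n'$, with equality on $\{M_{n-K}\le x_n-z_n\}$.

The function $\lambda\mapsto1-\prod_\uv(1-\lambda p_\uv)$ is concave on $[0,\mu]$ for large $n$. Its derivative at $\lambda=1$ is the conditional probability of exactly one mark. Thus
\[
\PP(Y_n=1)\ge\frac{\cT^{n-K}(\mu f_n)(x_n)-\cT^{n-K}f_n(x_n)}{\mu-1}.
\]
Along any subsequence on which $\PP(Y_n\ge1)=\cT^{n-K}f_n(x_n)\to s'\in(0,s]$, Lemma~\ref{L2} gives
\[
\limsup\PP(Y_n\ge2)\le s'-\frac{g(s')-s'}{\mu-1}=\frac{s'\phi(s')}{\mu-1}.
\]
The case $s'=0$ is trivial. Hence the events $\{Y_n'\ge2\}$ are $s$-negligible.

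It remains to treat the case where $|\cE_n(x_n)|\ge2$ and the last common ancestor lies in generation $n-t$ for some $1\le t\le K$. Let $B_{t,A}$ be the event that generations $1,\dots,t$ contain more than $A$ vertices or a step outside $[-A,A]$. Let $\pi_{t,A}(y)$ be the conditional probability, given $M_t>y$, that $B_{t,A}$ occurs and at least two children of the root have a descendant in $\cE_t(y)$. With $v=F*u_{t-1}(y)$,
\[
\pi_{t,A}(y)\le\frac{\min\{vd(v),\ \PP(B_{t,A})\}}{g(v)}\le\frac1{g(1)}\min\Big\{\phi(v),\ \frac{\PP(B_{t,A})}v\Big\}.
\]
Hence $\sup_y\pi_{t,A}(y)\to0$ as $A\to\infty$.

Now condition on the first $n-t$ generations, and on which vertices of generation $n-t$ have a descendant in $\cE_n(x_n)$. The probability that the last common ancestor lies in generation $n-t$ and violates the conclusion is then at most $\sup_y\pi_{t,A}(y)$. Choose $A$ so that $\sum_{t\le K}\sup_y\pi_{t,A}(y)\le s\phi(s)$.\qed

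\subsection{Proof of Lemma \ref{L4}}
Let $\mathsf q_n$ and $\mathsf q_n'$ be the sub-probability laws of $[\cE_n(x_n)]$ and $[\cE_{n-1}(x_n)]$, on the events that these sets are nonempty. Write $\approx$ when the upper limit of the total variation distance is at most $Cs\phi(s)$. By \eqref{back}, $u_{n-1}(x_n)\to g^{-1}(s)<s$, so Lemma~\ref{L3} and \eqref{stable} apply to generation $n-1$ too. Let $A$ be a constant valid for both generations. We compare $\mathsf q_n$ with $\mathsf q_n'$ in two ways.

\smallskip
\emph{Decomposing at the root.}
Let $\bar{\mathsf q}_n$ be the sub-probability law of $[\cE_{n-1}(x_n-X)]$, with $X$ independent. Its mass is $v_n=g^{-1}(u_n(x_n))$. By \eqref{stable} and dominated convergence, $\bar{\mathsf q}_n\approx\mathsf q_n'$.

The event that exactly one child of the root has a descendant in $\cE_n(x_n)$ contributes $g'(v_n)\bar{\mathsf q}_n$ to $\mathsf q_n$. The event that at least two do has probability $v_nd(v_n)$. Since $d\le\phi$ and $0\le\mu-g'\le2\phi$, we obtain
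\begin{equation}\label{q1}
\mathsf q_n\approx\mu\,\mathsf q_n'.
\end{equation}

\emph{Decomposing at the last generation.}
Let $\mathcal O_n$ be the set of children of $\cE_{n-1}(x_n)$. Choose $c\ge A$ with $A\mu\PP(|X|>c)\le s\phi(s)$. Outside $s$-negligible events the following all hold:
\begin{itemize}
\item $\cE_{n-1}(x_n-c)=\cE_{n-1}(x_n+c)$, and this set has at most $A$ elements;
\item the steps of all particles in $\mathcal O_n$ lie in $[-c,c]$;
\item the conclusion of Lemma~\ref{L3} holds for $\cE_n(x_n)$.
\end{itemize}
Then $\mathcal O_n\subset\cE_n(x_n)$. A particle of $\cE_n(x_n)\setminus\mathcal O_n$ has a step larger than $c\ge A$, so by Lemma~\ref{L3} it is the only element of $\cE_n(x_n)$. Thus either $\cE_n(x_n)=\mathcal O_n$, or $\mathcal O_n$ is empty and $\cE_n(x_n)$ is a singleton. Let $e_n$ be the probability of the second alternative.

Let $\mathsf K$ be the sub-Markov kernel on shapes that runs the branching random walk for one generation and recentres, with killing at extinction. Let $\mathsf e$ be the unit mass at the shape $\delta_0$. We have shown that $\mathsf q_n\approx\mathsf q_n'\mathsf K+e_n\mathsf e$. By \eqref{q1},
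\[
\mathsf q_n(\mathrm{Id}-\mu^{-1}\mathsf K)\approx e_n\mathsf e.
\]
The inverse of $\mathrm{Id}-\mu^{-1}\mathsf K$ has norm at most $\mu/(\mu-1)$. Therefore
\[
\mathsf q_n\approx e_n\sum_{i\ge0}\mu^{-i}\,\mathsf e\mathsf K^i=re_n\mathsf D.
\]
Comparing total masses gives $\limsup|re_n-s|\le Cs\phi(s)$, which completes the proof.\qed

\subsection{Proof of Theorem \ref{affine}}
(a) If $G(x)>0$, then $h_n(a_n+b_nx)\to\lambda(x)<\infty$. For $\epsilon>0$ and large $n$,
\[
N_n[0,\lambda(x)-\epsilon]\le|\cE_n(a_n+b_nx)|\le N_n[0,\lambda(x)+\epsilon].
\]
By Theorem~\ref{main}, these counts converge to $N_*[0,\lambda(x)]$, jointly for finitely many $x$. This is the assertion.

(b) This part does not need Theorem~\ref{main}. We follow the one big jump scheme of \cite{Dur,BHR}, but condition on the whole tree instead of truncating it.

We have $c_n=\mu^{n+o(n)}$ and $\log\PP(|X|>x)\sim-\alpha\log x$. Hence $\PP(|X|>b_n/n^2)=\mu^{-n+o(n)}$. The expected number of paths to generation $n$ with two steps of modulus above $b_n/n^2$ is therefore at most $n^2\mu^{-n+o(n)}\to0$. When there is no such path, every $S_\uv$ is within $b_n/n$ of the step of largest modulus on its path.

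Let $X_\uw$ be the step of $\uw$, and let $A_\uw$ be the number of particles of generation $n$ descending from or equal to $\uw$. Put $\tilde N_n=\sum_{1\le|\uw|\le n}A_\uw\delta_{X_\uw/b_n}$. Let $\varphi\ge0$ be bounded and Lipschitz, vanishing on $[-\delta,\delta]$. With probability tending to one,
\[
\Big|\sum_{|\uv|=n}\varphi(S_\uv/b_n)-\tilde N_n(\varphi)\Big|\le\frac{\mathrm{Lip}(\varphi)}n\,\tilde N_n\{|x|>\delta/2\}.
\]
So it suffices to prove the convergence for $\tilde N_n$.

Given the tree, the expectation of $e^{-\tilde N_n(\varphi)}$ is $\prod_\uw(1-\epsilon_n(A_\uw))$, where $\epsilon_n(y)=\EE(1-e^{-y\varphi(X/b_n)})$. The numbers $c_n\epsilon_n(y)$ are bounded uniformly in $n$ and $y$, and they converge to $\int(1-e^{-y\varphi})\,d\nu_\alpha$. By \eqref{SH} and the law of large numbers, for fixed $i$, $y$ and $K$,
\[
\frac{\#\{|\uw|=n-i:A_\uw=y\}}{c_n}\to W\mu^{-i}\PP(Z_i=y),\qquad\frac1{c_n}\sum_{i=K}^nZ_{n-i}\to W\sum_{i\ge K}\mu^{-i}
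\]
in probability. The product therefore converges in probability to
\[
\exp\Big\{-W\sum_{i\ge0}\mu^{-i}\int\EE\big(1-e^{-Z_i\varphi(x)}\big)\,\nu_\alpha(dx)\Big\}.
\]
By \eqref{T}, this is the conditional Laplace functional of the stated limit given $W$.\qed

\subsection{Proof of Theorem \ref{tip}}
We use the notation of Subsection~\ref{pfmain}.

(a) Take $t_j=j\epsilon$, with $\epsilon$ small and $m\epsilon$ large. With $\PP^*$-probability close to one, $\Xi$ is nonempty and its first occupied cell contains exactly one point. Conditionally on this event, the shape of that point has law $\mathsf D$. By \eqref{Xi}, the same holds for $\Xi_{n,k}$, up to an error that vanishes in total variation as $n\to\infty$ and then $k\to\infty$.

By Lemma~\ref{L1}, with probability tending to one $M_n$ is not within distance $c$ of any level $x_n(t_j)$. When moreover no family meets two cells, all particles in $[M_n-c,M_n]$ lie in the first occupied cell and belong to its unique family. This proves (a).

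(b) Take $m=1$ and $t_1>t$, and fix $k$. Let $A$ be the constant of Lemma~\ref{L3} for $s_1=\psi(\mu^{-k}t_1)$. As $n\to\infty$, the conditional probability given $\mathcal F_k$ that some family violates the conclusion of that lemma has upper limit at most $CZ_ks_1\phi(s_1)$. This bound tends to $0$ a.s.\ as $k\to\infty$. If no family violates it, then for large $n$ any two of the particles in question have their last common ancestor before generation $k$ or in a generation at least $n-A$. The events in (b) decrease with $k$, so the claim follows.\qed

\end{document}
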